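\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{mathtools,amssymb,amsthm,bbm}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\1}{\mathbbm 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\ann}{\mathfrak{a}}
\newcommand{\kkappa}{{\boldsymbol \kappa}}
\newcommand{\kcr}{\overline\kappa_{\rm cr}}

\title{An elementary identification of the rate function for a continuous-time directed polymer in weak disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

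\begin{abstract}
Fukushima and Junk showed that the endpoint of a continuous-time directed polymer in a L\'evy environment has the same large deviation rate function as the free walk near the origin, throughout the interior of the phase where the quenched and annealed free energies are equal. We give a simpler proof, which compares a polymer of velocity $x$ directly with a polymer of velocity zero in a moving frame. After one change of measure, it needs only the law of large numbers, Fubini's theorem and Fatou's lemma.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the endpoint of a continuous-time directed polymer whose environment is a field of independent L\'evy processes. In dimension three and higher, such models can have a weak disorder phase, in which the environment has little effect on the large scale behavior of the path; see~\cite{Comets} for an account of the subject. Fukushima and Junk~\cite{FJ} proved that this insensitivity reaches the scale of large deviations: everywhere in the interior of the phase, small velocities have the same cost for the polymer as for the free walk. Our purpose is to prove their theorem by a more direct and elementary route.

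Fix $\sigma\ge0$ and a finite measure $\rho$ on $[-1,\infty)$ with finite first moment. The environment $(\omega,\P)$ attaches to each $y\in\Z^d$ a standard Brownian motion $B_y$ and a Poisson point process $N_y$ on $\R_+\times[-1,\infty)$ of intensity $\dd s\,\rho(\dd r)$, all independent. They drive the Gaussian part and the jump part of the L\'evy noise at $y$. By a \emph{path} we mean a right-continuous map $\gamma\colon\R_+\to\Z^d$ with finitely many jumps in bounded intervals. Its energy is
\[
H_t(\omega,\gamma)\coloneqq\sum_{y\in\Z^d}\bigg(\sigma\int_0^t\1_{\{\gamma_s=y\}}\,\dd B_y(s)+\int_{[0,t]\times[-1,\infty)}\1_{\{\gamma_s=y\}}\log(1+r)\,N_y(\dd s\,\dd r)\bigg).
\]
This is a finite sum, jointly measurable in $(\omega,\gamma)$. It may equal $-\infty$, since points with $r=-1$ (hard obstacles) are allowed. By independence of increments, its law is the same for all paths, and so
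\begin{equation}\label{eq:mean}
\E\big[e^{H_t(\omega,\gamma)}\big]=e^{\ann t},\qquad\text{where }\ann\coloneqq\frac{\sigma^2}2+\int r\,\rho(\dd r).
\end{equation}

Let $\kkappa=(\kappa_u)_u\in[0,\infty)^{2d}$ be indexed by the unit vectors $u$ of $\Z^d$. We denote by $P^\kkappa$ the law of the walk $X_t=\sum_u\Pi_u(t)\,u$, where the $\Pi_u$ are independent Poisson processes of rates $\kappa_u/2d$. Adding independent walks adds their rates, and $X_t/t$ converges $P^\kkappa$-almost surely to the \emph{velocity} $\sum_u\kappa_uu/2d$. When all $\kappa_u$ equal $\kappa>0$, we have the simple random walk of jump rate $\kappa$, and we write $\kappa$ in place of $\kkappa$. The partition function and the polymer measure are
\[
Z^\kappa_{\omega,t}\coloneqq E^\kappa\big[e^{H_t(\omega,X)}\big],\qquad \mu^\kappa_{\omega,t}(\dd X)\coloneqq\frac{e^{H_t(\omega,X)}}{Z^\kappa_{\omega,t}}P^\kappa(\dd X).
\]
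The next two known results define the objects that appear in the main theorem. We quote them from~\cite[Theorems A and B]{FJ} and comment on them in the appendix.

\begin{thmx}\label{thm:A}
\begin{enumerate}
\item[(i)] For each $\kappa>0$, the quantity $t^{-1}\log Z^\kappa_{\omega,t}$ converges almost surely to a constant $\p(\kappa)\in\R$.
\item[(ii)] There is $\kcr\in[0,\infty]$ such that $\p(\kappa)=\ann$ if $\kappa\ge\kcr$, and $\p(\kappa)<\ann$ otherwise.
\end{enumerate}
\end{thmx}

\begin{thmx}\label{thm:B}
For each $\kappa>0$ there is a non-random good rate function $J^\kappa$ such that, almost surely, the laws $\mu^\kappa_{\omega,t}(X_t/t\in\cdot)$ obey the large deviation principle with speed $t$ and rate function $J^\kappa$.
\end{thmx}

Without the environment, the rate function is
\begin{equation}\label{eq:I}
I^\kappa(x)=\sum_{i=1}^d\bigg\{x_i\sinh^{-1}\Big(\frac{dx_i}\kappa\Big)-\sqrt{x_i^2+\frac{\kappa^2}{d^2}}+\frac\kappa d\bigg\},
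\end{equation}
which vanishes at the origin and is positive elsewhere. For $0<\kappa_0\le\kappa$, let
\[
C(\kappa_0,\kappa)\coloneqq\bigg\{x\in\R^d\colon\max_i|x_i|\le\frac{\kappa^2-\kappa_0^2}{2d\kappa_0}\bigg\}.
\]

\begin{theorem}[Fukushima and Junk~\cite{FJ}]\label{thm:main}
Suppose that $d\ge3$ and $\kappa>0$.
\begin{enumerate}
\item[(i)] For $\kappa>\kcr$, we have $J^\kappa=I^\kappa$ on a neighborhood of the origin. More precisely, equality holds on $C(\kappa_0,\kappa)$ for every positive $\kappa_0\in[\kcr,\kappa)$.
\item[(ii)] For $\kappa\ge\kcr$, we have $J^\kappa\ge I^\kappa$ on all of $\R^d$.
\end{enumerate}
\end{theorem}

The cube is not stated in~\cite{FJ}, but it can be extracted from the proof there. That proof goes through the logarithmic moment generating function of the endpoint. It has three main inputs: the existence of the free energy for walks with drift, both almost surely and as a limit of expectations; Junk's comparison of partition functions in the concave order~\cite{J20}; and the G\"artner--Ellis theorem~\cite[Theorem 2.3.6]{DZ}.

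We use none of these three, and work instead at a single velocity $x$. The walk tilted to have this velocity is the sum of a symmetric walk of rate $\kappa_0$ and an independent walk $V$, which carries all of the velocity. Seen from $V$, the environment has its original law, and the symmetric walk only has to end near the origin. Fubini's theorem and Fatou's lemma turn this into an almost sure lower bound. In particular, we never take the expectation of a logarithm, so hard obstacles need no separate attention.

Several ingredients are borrowed. Splitting a symmetric walk off the tilted one is the idea of~\cite{FJ}. Viewing the environment from one of two summands is the idea behind the comparison theorem of~\cite{J20}, where it is combined with Jensen's inequality. Tilting and then applying the law of large numbers is the classical proof of Cram\'er's lower bound~\cite[Section 2.2]{DZ}. Our contribution is to apply the splitting to partition functions with a constrained endpoint and to pass to the limit almost surely, which makes the three inputs above unnecessary.

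\begin{remark}
In discrete time, the analogue of Theorem~\ref{thm:main} was first obtained in the $L^2$-phase; see \cite[Theorem 6.1]{RAS} and \cite[Exercise 9.1]{Comets}. Results beyond that phase are proved in~\cite{J21} for bounded bond disorder, by means of a noise operator, and in~\cite{J23} for site disorder, together with a local limit theorem. Those arguments are considerably longer, as the splitting is not available in discrete time.
\end{remark}

\section{Proof of the main result}

We begin with the change of frame from~\cite{J20}. Given a path $v$, let $\omega^v$ be the environment that has, at time $s$ and site $y$, the Brownian increments and Poisson points that $\omega$ has at time $s$ and site $y+v_s$. Then
\begin{equation}\label{eq:frame}
H_t(\omega,\gamma+v)=H_t(\omega^v,\gamma)\text{ for all paths $\gamma$},\qquad\text{and}\qquad\omega^v\text{ has law }\P.
\end{equation}
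The first claim is immediate from the definition of $H_t$. For the second, cut the time axis at the jumps of $v$. The portions of $\omega$ over the resulting intervals are independent, each is i.i.d.\ over the sites, and passing to $\omega^v$ only translates each portion in space.

For integers $n\ge1$, $x\in\R^d$ and $\eps>0$, set
\[
Z^\kkappa_{\omega,n}(x,\eps)\coloneqq E^\kkappa\big[e^{H_n(\omega,X)}\1_{\{|X_n-nx|<\eps n\}}\big],\qquad\p(\kappa,x)\coloneqq\p(\kappa)-J^\kappa(x).
\]
By Theorems~\ref{thm:A}(i) and~\ref{thm:B}, almost surely,
\begin{equation}\label{eq:local}
\liminf_{n\to\infty}\frac1n\log Z^\kappa_{\omega,n}(x,\eps)\ \searrow\ \p(\kappa,x)\qquad\text{as }\eps\downarrow0.
\end{equation}
Indeed, the left side lies between $\p(\kappa)-J^\kappa(x)$ and $\p(\kappa)-\inf_{|y-x|\le\eps}J^\kappa(y)$, and $J^\kappa$ is lower semicontinuous. Tilting the walk removes the cost $I^\kappa(x)$ from this formula.

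\begin{lemma}\label{lem:tilt}
Given $\kappa>0$ and $x\in\R^d$, let $\lambda_i\coloneqq\sinh^{-1}(dx_i/\kappa)$ and $\kappa_u\coloneqq\kappa e^{\langle\lambda,u\rangle}$. Then $P^\kkappa$ has velocity $x$, and almost surely
\begin{equation}\label{eq:tilt}
\liminf_{n\to\infty}\frac1n\log Z^\kkappa_{\omega,n}(x,\eps)\ \searrow\ \p(\kappa,x)+I^\kappa(x)\qquad\text{as }\eps\downarrow0.
\end{equation}
\end{lemma}

\begin{proof}
The $i$-th coordinate of the velocity is $\frac\kappa d\sinh\lambda_i=x_i$. Multiplying the likelihood ratios of the $2d$ Poisson processes on $[0,n]$ and using~\eqref{eq:I}, we get
\[
\frac{\dd P^\kkappa}{\dd P^\kappa}\bigg|_{[0,n]}=\exp\Big(\langle\lambda,X_n\rangle-\frac{n\kappa}d\sum_{i=1}^d(\cosh\lambda_i-1)\Big)=\exp\big(nI^\kappa(x)+\langle\lambda,X_n-nx\rangle\big).
\]
On $\{|X_n-nx|<\eps n\}$ the last inner product is at most $|\lambda|\eps n$ in absolute value, so \eqref{eq:tilt} follows from~\eqref{eq:local}.
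\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We claim that for all $0<\kappa_0\le\kappa$,
\begin{alignat}{2}
\p(\kappa,x)+I^\kappa(x)&\le\ann&\qquad&\text{for }x\in\R^d,\label{eq:upper}\\
\p(\kappa,x)+I^\kappa(x)&\ge\p(\kappa_0,0)&&\text{for }x\in C(\kappa_0,\kappa).\label{eq:lower}
\end{alignat}
These bounds imply the theorem. If $\kappa\ge\kcr$, then $\p(\kappa,x)=\ann-J^\kappa(x)$, so \eqref{eq:upper} is part~(ii). Now let $\kappa_0$ be as in part~(i). The good rate function $J^{\kappa_0}$ attains its infimum, which is zero, and by~(ii) it is positive away from the origin. Hence $\p(\kappa_0,0)=\p(\kappa_0)=\ann$. Then \eqref{eq:lower} reads $J^\kappa\le I^\kappa$ on $C(\kappa_0,\kappa)$, which together with~(ii) gives~(i).

To prove the claim, fix $x$ and take $\lambda$ and $\kkappa$ from Lemma~\ref{lem:tilt}. By~\eqref{eq:mean}, the variables $e^{-\ann n}Z^\kkappa_{\omega,n}(x,1)$ have mean at most one. By Fatou's lemma their lower limit is almost surely finite, and \eqref{eq:upper} follows from~\eqref{eq:tilt}.

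Next, $x\in C(\kappa_0,\kappa)$ means that $|\lambda_i|\le\log(\kappa/\kappa_0)$ for all $i$, that is, $\kappa_u\ge\kappa_0$ for all $u$. So $P^\kkappa$ is the law of $Y+V$, where $Y$ has law $P^{\kappa_0}$ and $V$ is an independent walk with rates $(\kappa_u-\kappa_0)_u$. Since $Y$ is symmetric, $V$ has velocity $x$. Write $E_V$ for the expectation over $V$. Keeping only the pairs with $|Y_n|<\eps n$ and $|V_n-nx|<\eps n$, and using~\eqref{eq:frame}, we obtain
\begin{equation}\label{eq:key}
Z^\kkappa_{\omega,n}(x,2\eps)\ge E_V\Big[\1_{\{|V_n-nx|<\eps n\}}\,Z^{\kappa_0}_{\omega^V,n}(0,\eps)\Big].
\end{equation}
Let $b<\p(\kappa_0,0)$. For every fixed $V$ the environment $\omega^V$ has law $\P$, so \eqref{eq:local} gives
\[
e^{-bn}Z^{\kappa_0}_{\omega^V,n}(0,\eps)\to\infty\qquad\text{for almost every }\omega.
\]
By Fubini's theorem, for almost every $\omega$ this divergence holds for almost every $V$. Moreover, for almost every $V$ the indicator in~\eqref{eq:key} is eventually one. Fatou's lemma for $E_V$ therefore shows that $e^{-bn}Z^\kkappa_{\omega,n}(x,2\eps)\to\infty$ almost surely. Letting $\eps\downarrow0$ along a sequence, we get $\p(\kappa,x)+I^\kappa(x)\ge b$ from~\eqref{eq:tilt}. This proves~\eqref{eq:lower}.
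\end{proof}

\begin{remark}
The bounds \eqref{eq:upper} and \eqref{eq:lower} hold in every dimension and for every jump rate, but they match only if $\p(\kappa_0,0)=\ann$. For $\kappa<\kcr$ a gap always remains, because $\p(\kappa_0,0)\le\p(\kappa_0)<\ann$. For $\kappa=\kcr$ the gap closes only at $\kappa_0=\kappa$, where the cube is a single point. Like the original argument, ours thus does not decide whether part~(i) holds for $\kappa\le\kcr$.
\end{remark}

\section*{Appendix: Known results}

Theorems~\ref{thm:A}(i) and~\ref{thm:B} are pure existence statements, valid at any strength of the disorder. For the former, see \cite[Theorem 1.1]{CMS} when $\rho(\{-1\})=0$, and \cite[Chapter 5]{thesis} for hard obstacles. The latter is the continuous-time version of a theorem of Carmona and Hu~\cite{CH}. The appendix of~\cite{FJ} explains how to obtain both in the present generality. The threshold $\kcr$ is finite, for example, if $d\ge3$ and $\rho$ has a second moment, by the usual $L^2$ computation. We have not used this fact.

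In~\cite{FJ}, Theorem~\ref{thm:A}(ii) is deduced from the comparison theorem of~\cite{J20}. To show that our proof does not depend on that theorem even indirectly, we derive it from \eqref{eq:upper} and \eqref{eq:lower}, whose proofs did not involve $\kcr$.

\begin{proof}[Proof of Theorem~\ref{thm:A}(ii)]
Taking for $x$ a zero of $J^\kappa$ in~\eqref{eq:upper} gives $\p(\kappa)+I^\kappa(x)\le\ann$. Hence $\p(\kappa)\le\ann$, and equality forces $x=0$. So if $\p(\kappa_0)=\ann$ and $\kappa\ge\kappa_0$, then \eqref{eq:lower} yields
\[
\p(\kappa)\ge\p(\kappa,0)\ge\p(\kappa_0,0)=\ann.
\]
Thus $\{\kappa>0\colon\p(\kappa)=\ann\}$ is empty or a half-line, and it remains to see that $\p$ is continuous. If $M_t$ is the number of jumps of $X$ in $[0,t]$, then
\[
e^{(\kappa-1)t}Z^\kappa_{\omega,t}=E^1\big[\kappa^{M_t}e^{H_t(\omega,X)}\big].
\]
By H\"older's inequality, the logarithm of the right side is convex in $\log\kappa$. Therefore $\kappa+\p(\kappa)$ is a finite convex function of $\log\kappa$, and so it is continuous.
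\end{proof}

\end{document}
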